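\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fml}{[\![\hbar]\!]}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
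\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\Tw}{\operatorname{Tw}}

\begin{document}

\title{Existence and classification of relative twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fk\subseteq\g$ be complex semisimple Lie algebras, and let
$\Phi,\Psi$ be invariant solutions of the pentagon equation for $\g$
and $\fk$. Toledano Laredo constructed an invariant twist of $\Phi$
into $\Psi$ when $\fk$ comes from a subdiagram of the Dynkin diagram,
$\Phi$ is non-degenerate, and $\Psi$ is its Harish-Chandra projection.
We remove all three assumptions. We give a necessary and sufficient
condition for the existence of a twist invariant under $\fk$ and a
Cartan subalgebra of its centraliser, and classify all such twists up
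to gauge transformations. We also show that, once $\hbar^{1/2}$ is
adjoined, asking only for $\fk$-invariance leads to the same existence
criterion. For $\g$ simple and $\Phi$ non-degenerate, we determine all
Lie subalgebras into which $\Phi$ can be twisted invariantly. They are
reductive, and are diagonally embedded in Levi subalgebras.
\end{abstract}
\maketitle

\section{Introduction}

Let $\fk\subseteq\g$ be complex semisimple Lie algebras, the case
$\fk=0$ being allowed. Choose a Cartan subalgebra $\ft$ of the
centraliser $\g^\fk$, and consider the chain
$$\fk\ \subseteq\ \fl=\fk\oplus\ft\ \subseteq\ \fm=\g^\ft\ \subseteq\ \g.$$
Then $\fm$ is minimal among the Levi subalgebras containing $\fk$, and
its centre is $\fm^\fk=\g^\fl=\ft$. If $\fk=\g_D$ is the subalgebra
attached to a subdiagram $D$ of the Dynkin diagram, one may take for
$\fl=\fm$ the standard Levi subalgebra $\fl_D$.

Suppose that
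$$\Phi\in1+\hbar(U\g^{\otimes3})^\g\fml
\qquad\text{and}\qquad
\Psi\in1+\hbar(U\fk^{\otimes3})^\fk\fml$$
both solve the pentagon equation
\begin{equation}\label{eq:pent}
X^{1,2,34}X^{12,3,4}=X^{2,3,4}X^{1,23,4}X^{1,2,3}.
\end{equation}
A \emph{relative twist} is a solution
$F\in1+\hbar(U\g^{\otimes2})^\fk\fml$ of
\begin{equation}\label{eq:twist}
\Phi_F:=F^{23}F^{1,23}\cdot\Phi\cdot(F^{12}F^{12,3})^{-1}=\Psi,
\end{equation}
where $F^{23}=1\otimes F$, $F^{1,23}=(\id\otimes\Delta)F$, and so on.
It makes restriction from $\g$ to $\fk$ a tensor functor for the
associativity constraints $\Phi$ and $\Psi$.

Building on the work of Donin and Shnider for $\fk=0$ \cite{DS},
Toledano Laredo found an $\fl$-invariant solution of \eqref{eq:twist}
when $\fk=\g_D$, $\Phi$ is non-degenerate and $\Psi$ is the
Harish-Chandra projection of $\Phi$. He also described the solutions
whose first order term is the standard one
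\cite[Theorems 5.2 and 6.1]{TL}. For Lie associators, Appel and
Toledano Laredo extended the construction to split pairs of Lie
bialgebras \cite{ATL1}, and proved uniqueness results for twists given
by universal formulae \cite{ATL2}. A second family of examples, for
the diagonal embeddings $\fk\subset\fk^{\oplus n}$, comes from
$R$-matrices \cite{RS,JS,LM,BGL}. On the negative side, Hayashi showed
that $SO(N)\subset SL(N)$, $N\geq7$, and $Sp(N)\subset SL(N)$ have no
analogue for multiparameter quantum groups \cite{Ha}. For other
results on embeddings of standard quantum groups, see \cite{Br} and
\cite[Proposition 8.4]{BP}.

Here we solve \eqref{eq:twist} for arbitrary $\fk,\Phi$ and $\Psi$. Up
to an invariant twist, $\Phi$ is determined by a class
$\kappa(\Phi)\in\hbar(\ext3\g)^\g\fml$, that is by one power series
$c_i$ for each simple ideal $\g_i$ of $\g$. By Theorem \ref{th:exist},
an $\fl$-invariant solution exists if and only if
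\begin{itemize}
\item[(A)] $\kappa(\Phi)$ and $\kappa(\Psi)$ have the same orthogonal
projection on every simple ideal of $\fm$, and
\item[(B)] $c_i$ is a square in $\IC\fml$ whenever
$\g_i\not\subseteq\fk$.
\end{itemize}
Condition (A) remains necessary if $F$ is only $\fk$-invariant. When
all the $c_i$ are non-zero, it forces $\fk$ to project onto each
simple ideal of $\fm$. Thus the only embeddings which can then occur
are composites of the two kinds above. If $\g$ is simple and $\Phi$ is
non-degenerate, we obtain a corresponding criterion for every Lie
subalgebra of $\g$, with no reductivity assumption (Theorem
\ref{th:any}).

Theorem \ref{th:class} lists all $\fl$-invariant solutions, with no
condition on their first order term. Their gauge classes form finitely
many copies of $\hbar\ext2\ft\fml$. For $\g$ simple and
$\kappa(\Phi)\neq0$, a copy is specified by a parabolic subalgebra
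with Levi factor $\fm$ and, for each simple ideal of $\fk$, a total
order on the simple ideals of $\fm$ onto which it projects.

The new content lies in the necessity of (A) and (B), and in the
classification. Sufficiency follows by combining the twists of
\cite{TL} and \cite{JS}. The key step is the analysis of the classical
limit of \eqref{eq:twist} in \S\ref{s:classical}. It uses the
operators $f\pm1$ of Belavin and Drinfeld \cite{BD}, and produces
parabolic subalgebras from coisotropic ones, as in the classification
of Lagrangian subalgebras \cite{Ka,De}. It also uses the classical
counterpart $h_f$ of the square of the antipode, on which \cite{Ha}
relies. We pass from classical to quantum statements in
\S\ref{s:exist} and \S\ref{s:class}. For $\fl$-invariant twists this
is done by the obstruction theory of \cite{DS,TL}. For the others it
is done by dequantisation \cite{EK2}, which was used in a similar way
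in \cite{KKPS} to study deformations of a single algebra $U\g$.
Section \ref{s:pent} collects known facts about the pentagon equation.

\begin{remark}
We do not classify the relative twists which are not $\ft$-invariant.
For $\fk=0$ and $\Phi=1$, that problem contains the classification of
triangular $r$-matrices. When (A) holds and (B) fails, a relative
twist exists over $\IC[\![\hbar^{1/2}]\!]$, and we do not decide
whether there is one over $\IC\fml$ without $\ft$-invariance.
\end{remark}

\section{Solutions of the pentagon equation}\label{s:pent}

\subsection{}\label{ss:hoch}

We write $X_{(n)}$ for the coefficient of $\hbar^n$ in a series $X$.
We regard $\ext n\g$ as the space of antisymmetric tensors, and denote
the antisymmetrising projector by $\Alt$. A linear map and its tensor
powers are denoted by the same letter. The Hochschild differential on
$U\g^{\otimes n}$ is
$$d_Hx=1\otimes x+\sum_{i=1}^n(-1)^i\Delta_i(x)+(-1)^{n+1}x\otimes1,$$
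where $\Delta_i$ is the coproduct of the $i$th factor.

The following holds for any finite-dimensional Lie algebra \cite{Dr1}.
One has $\Alt\circ\,d_H=0$ and, if $d_H\xi=0$, then
$\Alt\xi\in\ext n\g$ and $\xi=\Alt\xi+d_H\eta$ for some $\eta$. If
$\xi$ is invariant under a subalgebra $\fa$, then $\eta$ can be chosen
$\fa$-invariant. This does not require $\fa$ to be reductive, since
symmetrisation identifies the complex with that of the coalgebra
$S\g$, which splits $GL(\g)$-equivariantly.

For $f,g\in U\g^{\otimes2}$, put
$b(f,g)=f^{23}g^{1,23}-f^{12}g^{12,3}$. If $f\in\ext2\g$, then
$$\CYB(f)=[f^{12},f^{13}]+[f^{12},f^{23}]+[f^{13},f^{23}]$$
lies in $\ext3\g$. By skew-symmetry, $\Alt b(f,f)$ and $\CYB(f)$ are
respectively $-4$ and $6$ times $\Alt(f^{12}f^{13})$. Hence, as in
\cite[\S5]{TL},
\begin{equation}\label{eq:altb}
\Alt b(f,f)=-\tfrac23\CYB(f).
\end{equation}

\subsection{}\label{ss:gauge}

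All twists and gauge transformations below are equal to $1$ modulo
$\hbar$. If $F$ is invariant under a subalgebra $\fa$ and
$G\in U\fa^{\otimes2}\fml$, then $\Phi_{GF}=(\Phi_F)_G$. The
\emph{gauge transform} of $F$ by $u\in1+\hbar U\g\fml$ is
$$F^u=(u\otimes u)F\Delta(u)^{-1}.$$
It satisfies $\Phi_{F^u}=u^{\otimes3}\Phi_F(u^{-1})^{\otimes3}$. If
$u=1+\hbar^nw$, then $F^u=F+\hbar^nd_Hw$ modulo $\hbar^{n+1}$.

\subsection{}

Fix an even rational Lie associator
$\Phi_0(X,Y)=1+\frac1{24}[X,Y]+\cdots$ \cite[\S5]{Dr2}. For every
$t\in\hbar(S^2\g)^\g\fml$, the elements $\Phi_0(t^{12},t^{23})$ and
$e^{t/2}$ make $U\g\fml$ a quasitriangular quasi-Hopf algebra.

Let $\Omega_i$ be the Casimir tensor of the Killing form of the simple
ideal $\g_i$. The elements $Z_i=[\Omega_i^{12},\Omega_i^{23}]$ form a
basis of $(\ext3\g)^\g$. For $\kappa=\sum c_iZ_i$ with
$c_i\in\hbar\IC\fml$, set
$$\Phi[\kappa]=\prod_i
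\Phi_0\bigl(4\sqrt{c_i}\,\Omega_i^{12},4\sqrt{c_i}\,\Omega_i^{23}\bigr)
=1+\tfrac23\kappa+\cdots.$$
Since $\Phi_0$ is even, this is a power series in the $c_i$, and the
omitted terms have degree at least two in them. A surjection $p$ of
semisimple Lie algebras maps $\Phi[\kappa]$ to $\Phi[p\kappa]$. The
next result is a standard application of the method of \cite{Dr1}.

\begin{proposition}\label{pr:kappa}
For each solution $\Phi\in1+\hbar(U\g^{\otimes3})^\g\fml$ of
\eqref{eq:pent}, there is a unique $\kappa=\kappa(\Phi)$ such that
$\Phi=\Phi[\kappa]_G$ for some $\g$-invariant $G$.
\end{proposition}

\begin{proof}
Suppose that $\Phi=\Phi[\kappa]+\hbar^n\xi$ modulo $\hbar^{n+1}$. The
pentagon equation gives $d_H\xi=0$, so $\xi=\Alt\xi+d_H\eta$ with
$\eta$ invariant. Twist $\Phi$ by $1-\hbar^n\eta$ and add
$\frac32\hbar^n\Alt\xi$ to $\kappa$. The two solutions now agree
modulo $\hbar^{n+1}$, and existence follows by induction.

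Let $\Phi[\kappa]_G=\Phi[\kappa']$, with $G=1$ and $\kappa=\kappa'$
modulo $\hbar^n$. Then $d_HG_{(n)}=\frac23(\kappa'-\kappa)_{(n)}$, and
applying $\Alt$ shows that both sides vanish. As $(\ext2\g)^\g=0$, a
central gauge transformation makes $G=1$ modulo $\hbar^{n+1}$. By
induction, $\kappa=\kappa'$.
\end{proof}

For $\Phi=1$ modulo $\hbar^2$, non-degeneracy in the sense of
\cite{TL} means that every $c_i$ has order exactly two in $\hbar$.

\subsection{}\label{ss:HC}

Fix a parabolic subalgebra with Levi factor $\fm$. By \cite[\S2]{TL},
it determines $\fm$-equivariant algebra homomorphisms
$$\pi:(U\g^{\otimes n})^\ft\longrightarrow U\fm^{\otimes n}.$$
They are the identity on $U\fm^{\otimes n}$, and commute with
permutations, with the $\Delta_i$ and with insertions of $1$. On
$(\g^{\otimes n})^\ft$, $\pi$ is the orthogonal projection for the
Killing form.

Let $\fs$ be an ideal of $\g$ or a semisimple ideal of $\fm$, and let
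$p_\fs:\g\to\fs$ be the orthogonal projection. Define
$\pi_\fs:(U\g^{\otimes n})^\ft\to U\fs^{\otimes n}$ as the
homomorphism induced by $p_\fs$ in the first case, and as $\pi$
followed by the projection of $\fm$ onto $\fs$ in the second. Since
$\pi_\fs$ is multiplicative and maps $\Omega_i$ to $p_\fs\Omega_i$,
\begin{equation}\label{eq:piPhi}
\pi_\fs\Phi[\kappa]=\Phi[p_\fs\kappa].
\end{equation}
In both cases $p_\fs$ is a Lie homomorphism on $\fl$. Moreover
$p_\fs\ft=\ft\cap\fs$ is a Cartan subalgebra of the centraliser of
$p_\fs\fk$ in $\fs$, because $\g^\fk=\bigoplus\g_i^\fk$ and
$\fm^\fk=\ft$.

We denote the simple ideals of $\fm$ and $\fk$ by $\fm_j$ and $\fk_a$,
and put
$$p_j=p_{\fm_j},\qquad J_a=\{j\mid p_j\fk_a\neq0\},\qquad
\fs_a=\bigoplus_{j\in J_a}\fm_j.$$
The component of $\psi\in(\ext3\fk)^\fk$ in $\ext3\fk_a$ is written
$\psi_a$. Two elementary facts will be used often. First, $p_j\psi=0$
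if and only if $\psi_a=0$ for all $a$ with $j\in J_a$. As no $J_a$ is
empty, the $p_j$ are jointly injective on $(\ext3\fk)^\fk$. Second, a
non-zero invariant trivector of a simple Lie algebra does not lie in
the third exterior power of a proper subspace.

\section{Relative classical Yang--Baxter equations}\label{s:classical}

In this section the ground field is any algebraically closed field of
characteristic zero.

\subsection{}

Let $\g$ be reductive, with a non-degenerate invariant symmetric form.
Let $\Omega$ be its Casimir tensor and
$Z=Z_\g=[\Omega^{12},\Omega^{23}]$. For an arbitrary subalgebra
$\fa\subseteq\g$, consider the equation
\begin{equation}\label{eq:rel}
\CYB(f)=Z-\psi,\qquad f\in(\ext2\g)^\fa,\quad\psi\in\ext3\fa.
\end{equation}
We identify $f=\sum x_r\otimes y_r$ with the skew operator
$x\mapsto\sum(y_r,x)x_r$, which commutes with $\ad\fa$. Put
$$f_\pm=f\pm1,\qquad[x,y]_f=[fx,y]+[x,fy],\qquad h_f=\sum[x_r,y_r].$$
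The element $h_f$ commutes with $\fa$, and
\begin{equation}\label{eq:htrace}
(h_f,z)=\tr(\ad z\circ f),\qquad z\in\g.
\end{equation}
Paired with $x\otimes y\otimes z$, equation \eqref{eq:rel} reads
\begin{equation}\label{eq:op}
\bigl([fx,fy]-f[x,y]_f+[x,y],\,z\bigr)=-(\psi,x\otimes y\otimes z).
\end{equation}
In particular,
\begin{equation}\label{eq:pm}
[f_\pm x,f_\pm y]=f_\pm[x,y]_f\qquad
\text{for }x\in\fa^\perp,\ y\in\g.
\end{equation}

If $\fp=\fe\oplus\fn$ is a Levi decomposition of a parabolic
subalgebra, we write $f_\fp$ for the operator equal to $1$ on $\fn$,
to $0$ on $\fe$ and to $-1$ on the opposite nilradical. For a Borel
subalgebra this is the standard $r$-matrix, and $\CYB(f_\fp)=Z$. A
\emph{grading element} is an element $z$ of the centre of $\fe$ with
positive integer eigenvalues on $\fn$. Its eigenspaces on $\g$ are
denoted by $\g(d)$.

\begin{lemma}\label{le:key}
Let $\g$ be simple, $\fa\neq\g$, and let $f$ solve \eqref{eq:rel}.
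Then $\fa+f_+\g$ is contained in a proper parabolic subalgebra $\fp$,
and $f=1$ on the nilradical $\fn$ of $\fp$.
\end{lemma}

\begin{proof}
For $w\in\fa$ we have $([x,y]_f,w)=(fx,[y,w])+(x,f[y,w])=0$. By
\eqref{eq:pm}, $f_+(\fa^\perp)$ is therefore a subalgebra. It is
normalised by $\fa$, so it is an ideal of the subalgebra
$$\fq=\fa+f_+(\fa^\perp).$$
Suppose that $\fq=\g$. This ideal is then non-zero, hence equal to
$\g$. So $\fa=0$, and $f_+$ and $f_-=-f_+^t$ are invertible. By
\eqref{eq:pm}, $\vartheta=f_-f_+^{-1}$ is an automorphism of $\g$, and
$1-\vartheta=2f_+^{-1}$ is invertible. This is impossible, since the
semisimple part of $\vartheta$ has a non-zero fixed vector \cite{BM}.
Thus $\fq\neq\g$.

Next, we have
$$\fq^\perp=\{x\in\fa^\perp\mid f_-x\in\fa\}\subseteq\fq,$$
the inclusion following from $2x=f_+x-f_-x$. Let $\fp\supseteq\fq$ be
a maximal proper subalgebra. It is semisimple or parabolic
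\cite[Ch.~VIII, \S10]{Bo}. As $0\neq\fp^\perp\subseteq\fp$, the form
is degenerate on $\fp$. Hence $\fp$ is parabolic, and
$\fn=\fp^\perp\subseteq\fq^\perp$.

Let $e\in\fn$ and $y\in\g$. Apply $f_-$ to the identity
$$[e,y]_f=[f_-e,y]+[e,f_+y].$$
The left-hand side gives $[f_-e,f_-y]$ by \eqref{eq:pm}. So does the
first term on the right, because $f_-e\in\fa$. Hence $[e,f_+y]$ lies
in $\ker f_-$, which is isotropic since $f$ is skew.

Suppose that $x=f_+y\notin\fp$. Choose a grading element, and let
$x'\in\g(-d)$, $d>0$, be the lowest non-zero component of $x$. By the
graded Jacobson--Morozov theorem, there is an $\mathfrak{sl}_2$-triple
$(e,h,x')$ with $e\in\g(d)$. Then $[e,x]\in h+\fn$, so
$([e,x],[e,x])=(h,h)\neq0$, a contradiction. Therefore
$f_+\g\subseteq\fp$, and $\fn\subseteq(f_+\g)^\perp=\ker f_-$.
\end{proof}

\subsection{}\label{ss:fill}

The following notion describes the subalgebras for which
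\eqref{eq:rel} may have a solution.

\begin{definition}
A subalgebra $\fa$ \emph{fills} a Levi subalgebra $\fe$ if
$\fa\subseteq\fe$ and $\fa$ projects onto every simple ideal of $\fe$.
\end{definition}

In that case the radical of $\fa$ lies in the centre of $\fe$. So
$\fa$ is reductive, and $[\fa,\fa]$ is semisimple and fills $\fe$. The
centraliser of $[\fa,\fa]$ in $\fe$ is the centre of $\fe$, which is
therefore a Cartan subalgebra of $\g^{[\fa,\fa]}$.

\begin{theorem}\label{th:classical}
Let $f$ solve \eqref{eq:rel}. The centraliser $\fe$ of $h_f$ is a Levi
factor of a parabolic subalgebra $\fp=\fe\oplus\fn$ such that
\begin{enumerate}
\item $(h_f,z)=2\tr_\fn(\ad z)$ for all $z\in\fp$;
\item the projection onto each simple ideal $\fs$ of $\fe$ maps $\psi$
to $Z_\fs$.
\end{enumerate}
In particular, $\fa$ fills $\fe$.
\end{theorem}

\begin{proof}
We first show, by induction on $\dim\g$, that some parabolic
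$\fp\supseteq\fa$ satisfies (i), and (ii) with $\fp/\fn$ in place of
$\fe$. If $\g$ is not simple, project $f,\psi$ and $\fa$ to each
simple ideal. The element $h_f$ is the sum of the corresponding
elements of these ideals, so we may take for $\fp$ the sum of the
centre of $\g$ and of the resulting parabolics. If $\g=\fa$ is simple,
then $f=0$, $\psi=Z$, and we take $\fp=\g$.

In the remaining case, let $\fp'\supset\fn'$ be given by Lemma
\ref{le:key}. The operator $f$ preserves $\fn'$ and $\fp'$. It acts as
$1$ on $\fn'$ and as $-1$ on $\g/\fp'$, and induces a skew operator
$\bar f$ on the reductive algebra $\fp'/\fn'$. Restricting
\eqref{eq:op} to $x,y,z\in\fp'$ shows that $\bar f$ solves
\eqref{eq:rel} for the images of $\fa$ and $\psi$. By
\eqref{eq:htrace},
$$(h_f,z)=2\tr_{\fn'}(\ad z)+(h_{\bar f},\bar z),\qquad z\in\fp'.$$
The preimage of the parabolic attached to $\bar f$ thus has the
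required properties.

Now choose a Levi factor $\fe_0$ of $\fp$. By (i), $h_f\in\delta+\fn$,
where $\delta$ is the central element of $\fe_0$ dual to twice the sum
of the roots of $\fn$. This sum is positive on the coroot of each root
of $\fn$, so the centraliser of $\delta$ is $\fe_0$. Since $\ad\delta$
is invertible on $\fn$, the set $\delta+\fn$ is a single orbit of
$\exp(\ad\fn)$. Hence $\fe$ is a Levi factor of $\fp$. It contains
$\fa$, because $\fa$ commutes with $h_f$. By (ii), $\fa$ projects onto
each simple ideal of $\fe$.
\end{proof}

\subsection{}

From now on $\g$ is semisimple, and $\fk,\ft,\fl,\fm$ are as in the
introduction. If $f\in(\ext2\g)^\fk$ and $r\in\ext2\fk$, then
\begin{equation}\label{eq:add}
\CYB(f+r)=\CYB(f)+\CYB(r).
\end{equation}
Indeed, the mixed terms are $[f^{12},r^{13}+r^{23}]$,
$[r^{12}+r^{13},f^{23}]$ and $[r^{12}+r^{32},f^{13}]$, and each
vanishes by invariance.

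\begin{proposition}\label{pr:triang}
Let $f\in(\ext2\g)^\fk$ satisfy $\CYB(f)=-\psi$, where
$\psi\in(\ext3\fk)^\fk$. Then $\psi=0$. If $f$ is $\fl$-invariant,
then $f\in\ext2\ft$.
\end{proposition}

\begin{proof}
If $r$ is skew and $\CYB(r)=0$, the smallest subspace $\fu$ with
$r\in\ext2\fu$ is a subalgebra, and $r^{-1}$ is a non-degenerate
$2$-cocycle on it \cite{BD}. We call $\fu$ the support of $r$. If
$\fu$ is reductive, it is abelian. Indeed, $[\fu,\fu]$ and the centre
are orthogonal for the cocycle, and on a non-zero semisimple Lie
algebra every cocycle has the form $(x,[\cdot,\cdot])$ and is
degenerate.

It follows that $h_r$ is nilpotent for any such
$r\in\ext2\mathfrak{gl}(V)$. For if $\fu$ acts irreducibly on $V$, it
is reductive and $h_r=0$. Otherwise, apply induction to a proper
non-zero submodule and to the quotient.

Let $r\in\ext2\fk$ be a linear combination of the standard
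$r$-matrices of the $\fk_a$ such that $\CYB(r)=\psi$. Then $h_r\in\fk$
is semisimple, and vanishes only if $\psi=0$. By \eqref{eq:add},
$h_f+h_r$ is nilpotent. Since $h_f$ commutes with $\fk$, its
semisimple part is $-h_r$, which must then commute with $\fk$ too.
Thus $h_r=0$ and $\psi=0$.

Let now $f$ be $\fl$-invariant, with support $\fu$. The elements of
$\rad\fu$ which are nilpotent in $\g$ form a subalgebra $\fv$,
normalised by $\fq=\fl+\fu$. By \cite{BT}, some parabolic subalgebra
contains $\fq$ and has $\fv$ in its nilradical. Since $\fl$ is
reductive in $\g$, it lies in a Levi factor. A corresponding grading
element $z$ belongs to $\g^\fl=\ft$. It fixes the non-degenerate
tensor $f\in\ext2\fu$, so $\tr_\fu(\ad z)=0$. Its eigenvalues on $\fu$
are non-negative, so it centralises $\fu$, and $\fv=0$.

As $[\fq,\rad\fq]$ consists of nilpotent elements, we get
$[\fq,\rad\fu]\subseteq\fv=0$. Hence $\fu$ is reductive, thus abelian,
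and $[\fl,\fu]=0$. Therefore $\fu\subseteq\ft$.
\end{proof}

\begin{corollary}\label{co:A}
Let $\kappa\in(\ext3\g)^\g$ and $\psi\in(\ext3\fk)^\fk$. If
$\CYB(f)=\kappa-\psi$ for some $f\in(\ext2\g)^\fk$, then
$p_j\kappa=p_j\psi$ for all $j$.
\end{corollary}

\begin{proof}
By projecting to the $\g_i$, we may assume that $\g$ is simple. If
$\kappa=0$, use Proposition \ref{pr:triang}. Otherwise, scale the form
so that $\kappa=Z$, and apply Theorem \ref{th:classical} to $\fa=\fk$.
The centre of $\fe$ is a Cartan subalgebra of $\g^\fk$. So $\fe$ is
conjugate to $\fm$ by an inner automorphism fixing $\fk$ pointwise,
and the claim follows from (ii).
\end{proof}

\subsection{}

We now describe the $\fl$-invariant solutions. Suppose that
$\CYB(f)=Z-\psi$, with $f\in(\ext2\g)^\fl$ and
$\psi\in(\ext3\fk)^\fk$. By Corollary \ref{co:A}, $\fk$ fills $\fm$.
The sets $J_a$ are thus disjoint, $p_j:\fk_a\to\fm_j$ is an
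isomorphism for $j\in J_a$, and $\psi_a\neq0$. Choose invariant
tensors $\omega_a\in S^2\fk_a$ with
$[\omega_a^{12},\omega_a^{23}]=\psi_a$.

\begin{proposition}\label{pr:list}\hfill
\begin{enumerate}
\item There are a unique parabolic $\fp$ with Levi factor $\fm$,
unique total orders on the $J_a$, and a unique $\nu\in\ext2\ft$ such
that
$$f=f_\fp+\sum_a\ \sum_{j,k\in J_a,\ j>k}
(p_j\otimes p_k-p_k\otimes p_j)\,\omega_a+\nu.$$
\item If $\mu\in(\ext2\g)^\fl$ and $\CYB(f+\varepsilon\mu)=\CYB(f)$
modulo $\varepsilon^2$, then $\mu\in\ext2\ft$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $f$ preserves $\fm$, $\fm^\perp$ and $\ft=\g^\fl$. Take
$x\in\ft$ in \eqref{eq:op}. Since $x\perp\fk$, and since $\ad x$ and
$\ad(fx)$ commute with $f$, we find $f^2[x,y]=[x,y]$. Thus
\begin{equation}\label{eq:square}
f^2=1\quad\text{on }\fm^\perp.
\end{equation}
Apply Theorem \ref{th:classical} to $\fa=\fl$. The centre of $\fe$
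contains $\ft$ and lies in $\g^\fl$, so $\fe=\fm$. For a grading
element of $\fp$, part (i) of that theorem and \eqref{eq:htrace} give
$$\sum_dd\,\tr\bigl(f|_{\g(d)}\bigr)=\sum_d|d|\dim\g(d).$$
Together with \eqref{eq:square}, this forces $f=f_\fp$ on $\fm^\perp$.

By Schur's lemma, the restriction of $f$ to $\fm$ has the form
$$\nu+\sum_a\sum_{j,k\in J_a}\epsilon_{jk}(p_j\otimes p_k)\omega_a,
\qquad\epsilon_{jk}=-\epsilon_{kj},\quad\nu\in\ext2\ft.$$
Let $j,k,l\in J_a$ be not all equal. We have
$[\omega_a^{12},\omega_a^{13}]=[\omega_a^{13},\omega_a^{23}]=-\psi_a$,
so the component of $\CYB(f)=Z-\psi$ in
$\fm_j\otimes\fm_k\otimes\fm_l$ is
\begin{equation}\label{eq:eps}
\epsilon_{jk}\epsilon_{kl}+\epsilon_{kl}\epsilon_{lj}
+\epsilon_{lj}\epsilon_{jk}=-1.
\end{equation}
Taking $l=j$ gives $\epsilon_{jk}^2=1$ for $j\neq k$. For distinct
indices, \eqref{eq:eps} excludes
$\epsilon_{jk}=\epsilon_{kl}=\epsilon_{lj}$. So the relation $j>k$
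defined by $\epsilon_{jk}=1$ is a total order. This proves (i).

The derivations of \eqref{eq:square} and \eqref{eq:eps} apply also to
$f+\varepsilon\mu$ modulo $\varepsilon^2$. They give $f\mu+\mu f=0$ on
$\fm^\perp$, and $\epsilon_{jk}\mu_{jk}=0$ for the corresponding
coefficients $\mu_{jk}$ of $\mu$. For $d\neq0$, $\mu$ preserves
$\g(d)$ and $f$ acts on it as $\pm1$. Hence $\mu\in\ext2\ft$.
\end{proof}

\section{Existence of twists}\label{s:exist}

\subsection{}

Let $\Phi$ and $\Psi$ be as in the introduction, and write
$\kappa=\kappa(\Phi)=\sum c_iZ_i$ and $\psi=\kappa(\Psi)$.

\begin{theorem}\label{th:exist}\hfill
\begin{enumerate}
\item Equation \eqref{eq:twist} has a solution
$F\in1+\hbar(U\g^{\otimes2})^\fl\fml$ if and only if
\begin{itemize}
\item[(A)] $p_j\kappa=p_j\psi$ for every simple ideal $\fm_j$ of
$\fm$, and
\item[(B)] $c_i$ is a square in $\IC\fml$ for every
$\g_i\not\subseteq\fk$.
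\end{itemize}
\item If \eqref{eq:twist} has a $\fk$-invariant solution, then {\rm(A)}
holds. Consequently, a $\fk$-invariant solution over
$\IC[\![\hbar^{1/2}]\!]$ exists if and only if {\rm(A)} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\fk=\g_D$, condition (A) says that $\Psi$ is an invariant twist
of the Harish-Chandra projection $\pi_{\g_D}\Phi$. Condition (B) is
automatic for non-degenerate $\Phi$, since a non-zero series is a
square exactly when its order is even. Thus (A) and (B) hold in the
situation of \cite[Theorem 5.2]{TL}.
\end{remark}

We prove (i) in \S\S\ref{ss:Tw}--\ref{ss:construct} and (ii) in
\S\S\ref{ss:EK}--\ref{ss:Hopf}.

\subsection{}\label{ss:Tw}

Let $\Tw$ be the set of $\fl$-invariant solutions of \eqref{eq:twist}.
The group
$$\Gamma=\bigl(1+\hbar U\g^\fl\fml\bigr)\times\hbar\ext2\ft\fml$$
acts on $\Tw$ by $(u,\nu)F=e^\nu F^u$. Indeed, $u^{\otimes3}$ commutes
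with $\Psi$, and $\Psi_{e^\nu}$ is the conjugate of $\Psi$ by
$\exp(\nu^{12}+\nu^{13}+\nu^{23})$, which is $\Psi$.

Write $\Phi=\Phi[\kappa]_G$ and $\Psi=\Phi[\psi]_{G'}$ as in
Proposition \ref{pr:kappa}. The map $F\mapsto G'^{-1}FG$ is a
bijection onto the relative twists for $\Phi[\kappa]$ and
$\Phi[\psi]$. It preserves $\fl$-invariance and commutes with
$\Gamma$. We therefore assume from now on that $\Phi=\Phi[\kappa]$ and
$\Psi=\Phi[\psi]$.

By \S\ref{ss:HC}, $\pi_\fs$ maps $\Tw$ to the corresponding set for
the data $(\fs,p_\fs\fk,p_\fs\kappa,p_\fs\psi)$. It maps
$\Gamma$-orbits into orbits of the corresponding group $\Gamma_\fs$.

\subsection{}

Let $v\in\{1,2,\ldots,\infty\}$ be the smaller of the orders of
$\kappa$ and $\psi$ in $\hbar$.

\begin{lemma}\label{le:normal}
Let $F\in\Tw$.
\begin{enumerate}
\item If $v=\infty$, the $\Gamma$-orbit of $F$ contains $1$.
\item If $v$ is odd, then $\kappa_{(v)}=\psi_{(v)}$.
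\item If $v=2n$, the orbit contains an element equal to $1+\hbar^nf$
modulo $\hbar^{n+1}$, where $f\in(\ext2\g)^\fl$ and
$\CYB(f)=\kappa_{(v)}-\psi_{(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F=1$ modulo $\hbar^n$, and put $f=F_{(n)}$. Expanding
$F^{23}F^{1,23}\Phi=\Psi F^{12}F^{12,3}$ gives
\begin{equation}\label{eq:expand}
d_H(F-1)+\hbar^{2n}b(f,f)+\tfrac23(\kappa-\psi)=0
\mod\hbar^{\min(2n,v)+1}.
\end{equation}
If $2n\leq v$, then $d_Hf=0$, so after a gauge transformation
$f\in(\ext2\g)^\fl$. Applying $\Alt$ and \eqref{eq:altb}, we get
$\CYB(f)=(\kappa-\psi)_{(2n)}$. If $2n<v$, Proposition \ref{pr:triang}
shows that $f\in\ext2\ft$, and we replace $F$ by $e^{-\hbar^nf}F$,
which is $1$ modulo $\hbar^{n+1}$.

Start from $n=1$ and repeat. If $v=\infty$, the product of the
elements of $\Gamma$ used converges, which gives (i). Otherwise we
reach $2n=v$, which gives (iii), or $2n=v+1$. In the last case,
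applying $\Alt$ to \eqref{eq:expand} gives (ii).
\end{proof}

\subsection{}

Let $F\in\Tw$. To prove (A), we may apply $\pi_{\g_i}$ and assume that
$\g$ is simple. There is nothing to prove if $v=\infty$. Otherwise,
Lemma \ref{le:normal} and Corollary \ref{co:A} give
$p_j\kappa_{(v)}=p_j\psi_{(v)}$ for all $j$. If $\kappa_{(v)}$ were
zero, then $\psi_{(v)}$ would be zero too, contrary to the definition
of $v$. So $p_j\psi_{(v)}$ is a non-zero invariant trivector of
$\fm_j$, and $p_j\fk=\fm_j$.

It follows that $\pi_{\fm_j}F$ is invariant under all of $\fm_j$. It
twists $\Phi[p_j\kappa]$ into $\Phi[p_j\psi]$, so $p_j\kappa=p_j\psi$
by Proposition \ref{pr:kappa}. This proves (A).

\subsection{}\label{ss:active}

Assume (A). For each $j$ there are two possibilities. If
$p_j\kappa=0$, then $\psi_a=0$ whenever $j\in J_a$. If
$p_j\kappa\neq0$, then $j$ lies in exactly one $J_a$, and
$p_j:\fk_a\to\fm_j$ is an isomorphism taking $\psi_a$ to $p_j\kappa$.
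Set
$$I=\{i\mid c_i\neq0,\ \g_i\not\subseteq\fm\},\qquad
S=\{a\mid\psi_a\neq0,\ |J_a|\geq2\}.$$
We call the subalgebras $\g_i$, $i\in I$, and $\fs_a$, $a\in S$,
\emph{active}. The two possibilities above have the following
consequences, when $\fs$ is one of the $\g_i$ or $\fs_a$.
\begin{itemize}
\item If $\fs$ is not active, then either $p_\fs\kappa=p_\fs\psi=0$ or
$p_\fs\fk=\fs$.
\item If $\fs$ is active, then $p_\fs\fk\neq\fs$. All the $c_i$ with
$\g_i\cap\fs\neq0$ have the same order $v_\fs$, and $p_\fs\psi$ has
order at least $v_\fs$. The leading coefficient of $p_\fs\kappa$ is
$Z_\fs$ for a non-degenerate form on $\fs$.
\end{itemize}

Suppose that $\Tw\neq\emptyset$. For active $\fs$ we have
$Z_\fs\notin\ext3(p_\fs\fk)$, so $v_\fs$ is even by Lemma
\ref{le:normal}(ii). Now let $c_i\neq0$ and $\g_i\not\subseteq\fk$. If
$i\notin I$, then $\g_i=\fm_j$ with $j\in J_a$ for some $a$, and
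$a\in S$ since $\fk_a\neq\g_i$. In either case the order of $c_i$ is
$v_\fs$ for an active $\fs$. This proves (B).

\subsection{}\label{ss:construct}

Conversely, assume (A) and (B). Let $\Omega_a$ be the Casimir tensor
of the Killing form of $\fk_a$. An ideal $\g_i\subseteq\fk$ has zero
intersection with every active subalgebra. We can therefore fix series
$\sigma_i,\tau_a\in\hbar\IC\fml$ with
$$c_i=\sigma_i^2\quad(i\in I),\qquad
\psi_a=\tau_a^2\,[\Omega_a^{12},\Omega_a^{23}]\quad(a\in S).$$

\begin{definition}
A \emph{type} $\theta$ consists of a parabolic subalgebra
$\fp_i\subset\g_i$ with Levi factor $\fm\cap\g_i$ for each $i\in I$,
and a total order on $J_a$ for each $a\in S$.
\end{definition}

We attach an element $F_\theta\in\Tw$ to each type.

Let $i\in I$. The solution $\Phi[\hbar^2Z_i]$ is non-degenerate. By
\cite[Theorem 5.2]{TL}, an $(\fm\cap\g_i)$-invariant element
$1+\hbar f_{\fp_i}+\cdots$ twists it into its Harish-Chandra
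projection. By \eqref{eq:piPhi}, that projection is
$\Phi[\hbar^2\sum_jp_jZ_i]$. Rescale this twist so that its counit is
$1$, substitute $\sigma_i$ for $\hbar$, and call the result $F_i$.
Then
\begin{equation}\label{eq:Fi}
F_i=1+\sigma_if_{\fp_i}\mod\sigma_i^2,
\end{equation}
where $f_{\fp_i}$ is viewed as a tensor through the Killing form. The
product $\prod_{i\in I}F_i$ is $\fm$-invariant, and twists $\Phi$ into
\begin{equation}\label{eq:middle}
\prod_j\Phi[p_j\kappa]
=\prod_{a:\,\psi_a\neq0}\ \prod_{j\in J_a}p_j\Phi[\psi_a].
\end{equation}

Let $a\in S$, and use the order to identify $J_a$ with
$\{1,\ldots,m\}$. The $p_j$ identify $\fs_a$ with $\fk_a^{\oplus m}$,
and $\fk_a$ with the diagonal. Let $\mathcal C$ be the category of
topologically free $U\fk_a\fml$-modules, with associator
$\Phi[\psi_a]$ and $R$-matrix $e^{2\tau_a\Omega_a}$. In a braided
category, $\otimes:\mathcal C\times\mathcal C\to\mathcal C$ is a
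tensor functor. Its structure map
$$(V_1\otimes W_1)\otimes(V_2\otimes W_2)\longrightarrow
(V_1\otimes V_2)\otimes(W_1\otimes W_2)$$
is composed of associators and the braiding of $W_1$ with $V_2$
\cite[\S5]{JS}.

By iteration, the product $\mathcal C^m\to\mathcal C$ is a tensor
functor. Its structure map braids $W_k$ with $V_j$ once for each
$j>k$. Up to the permutation of factors, this map is the action of a
$\fk_a$-invariant element $G_a\in U\fs_a^{\otimes2}\fml$ of counit
$1$, with
\begin{equation}\label{eq:Ga}
G_a=1+2\tau_a\sum_{j>k}(p_j\otimes p_k)\Omega_a\mod\tau_a^2.
\end{equation}
Evaluated on regular modules, the axiom of a tensor functor says that
$G_a$ twists $\prod_{j\in J_a}p_j\Phi[\psi_a]$ into $\Phi[\psi_a]$.

The sets $J_a$ occurring in \eqref{eq:middle} are disjoint, and the
factors with $a\notin S$ are already equal to $\Phi[\psi_a]$. Also,
$\fl$ acts on an active $\fs_a$ through $\fk_a$. By \S\ref{ss:gauge},
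$$F_\theta=\prod_{a\in S}G_a\cdot\prod_{i\in I}F_i$$
lies in $\Tw$. This proves Theorem \ref{th:exist}(i).

\subsection{}\label{ss:EK}

Lemma \ref{le:normal} uses $\ft$-invariance. To prove (ii), we replace
it by the following results of Etingof and Kazhdan, taken with the
associator $\Phi_0$.
\begin{itemize}
\item There is an equivalence $Q$ from topologically free Lie
bialgebras over $\IC\fml$ whose cobracket vanishes modulo $\hbar$ to
quantised enveloping algebras. It is given by universal formulae,
which are power series in the cobracket and reduce to those of the
enveloping algebra when the cobracket is zero
\cite[Theorems 1.2 and 2.1]{EK2}.
\item Let $(\mathfrak b,\delta)$ be a finite-dimensional Lie bialgebra
over a field of characteristic zero, with quasitriangular structure
$\rho$, and let $t=\rho+\rho^{21}$. Then
$Q(\mathfrak b[\![z]\!],z\delta)$ is isomorphic to
$U\mathfrak b[\![z]\!]$ with coproduct $T\Delta(\cdot)T^{-1}$, for
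some $T$ such that $\Phi_0(zt^{12},zt^{23})_T=1$. The isomorphism is
the identity modulo $z$ \cite[\S6]{EK1}, \cite[Theorem 1.6]{EK2}.
\end{itemize}

Let $R$ be a commutative $\IC$-algebra, and $H$ a bialgebra
deformation of $U\g\otimes R$ over $R[\![z]\!]$. By Whitehead's
lemmas, there is an isomorphism, equal to the identity modulo $z$,
from $H$ to $(U\g\otimes R)[\![z]\!]$ with a coproduct of the form
$T\Delta(\cdot)T^{-1}$. The element $X$ defined by $X_T=1$ is an
invariant solution of \eqref{eq:pent}. Proposition \ref{pr:kappa}
holds over $R$ with the same proof, and we set $\kappa(H)=\kappa(X)$.

Any two such isomorphisms differ by an inner automorphism. So $T$ is
determined up to $T\mapsto T^uG$ with $G$ invariant, and $\kappa(H)$
is well defined. It is compatible with extensions of $R$ and, when
$R=\IC\fml$, with the substitution $z=\hbar$.

\begin{lemma}\label{le:EK}
Let $r\in\hbar\ext2\g\fml$ have invariant $\CYB(r)$, and let
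$\partial r$ be its coboundary. Then
$\kappa(Q(\g\fml,\partial r))=\frac14\CYB(r)$.
\end{lemma}

\begin{proof}
Write $r=\hbar r'$ and $R=\IC\fml$. The universal formulae, applied to
the cobracket $z\partial r'$, define a deformation $H$ of
$U\g\otimes R$. Over an algebraic closure $\IK$ of $\IC(\!(\hbar)\!)$,
write $\CYB(r')=4\sum s_i^2Z_i$. Then $r'+2\sum s_i\Omega_i$ is a
quasitriangular structure, with $t=4\sum s_i\Omega_i$. The second
result above gives
$$\kappa(H)=z^2\sum s_i^2Z_i=\tfrac14z^2\CYB(r')$$
over $\IK$, and hence over $R$. Now put $z=\hbar$.
\end{proof}

\subsection{}\label{ss:Hopf}

The lemma gives an obstruction to embeddings of Hopf algebras.

\begin{proposition}\label{pr:Hopf}
Let $H_\fk\to H_\g$ be a morphism of Hopf algebra deformations of
$U\fk$ and $U\g$ over $\IC\fml$ which reduces to the inclusion modulo
$\hbar$. Then $p_j\kappa(H_\g)=p_j\kappa(H_\fk)$ for all $j$.
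\end{proposition}

\begin{proof}
Up to isomorphism, the morphism is the image under $Q$ of a morphism
of Lie bialgebras reducing to $\fk\subseteq\g$. By Whitehead's lemmas,
we may assume that the latter is the inclusion
$\fk\fml\subseteq\g\fml$, and that the cobrackets are $\partial r_\fk$
and $\partial r_\g$, with $r_\fk\in\hbar\ext2\fk\fml$ and
$r_\g\in\hbar\ext2\g\fml$. Then $f=\frac12(r_\g-r_\fk)$ is
$\fk$-invariant. By \eqref{eq:add} and Lemma \ref{le:EK},
$$\CYB(f)=\kappa(H_\g)-\kappa(H_\fk).$$
It remains to apply Corollary \ref{co:A} over $\IK$.
\end{proof}

Let $F$ be a $\fk$-invariant solution of \eqref{eq:twist}.
Substituting $\hbar^2$ for $\hbar$ does not affect (A). After doing
so, part (i) for the pair $0\subseteq\fk$ gives
$T\in1+\hbar U\fk^{\otimes2}\fml$ with $\Psi_T=1$. Then $\Phi_{TF}=1$.
Conjugating the standard coproducts by $T$ and $TF$ therefore gives
coassociative coproducts on $U\fk\fml$ and $U\g\fml$.

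Apply the counit to the middle factor of the equations $\Psi_T=1$ and
$\Phi_{TF}=1$. This shows that the counit of either factor maps $T$
and $TF$ to scalars, so the two coproducts are counital. They thus
define Hopf algebra deformations $H_\fk$ and $H_\g$, with classes
$\psi$ and $\kappa$. Since $F$ commutes with $\Delta(U\fk)$, $H_\fk$
is a Hopf subalgebra of $H_\g$, and Proposition \ref{pr:Hopf} gives
(A). The last assertion of (ii) follows by working with the variable
$\hbar^{1/2}$, for which (B) always holds. Theorem \ref{th:exist} is
proved. \qed

\begin{corollary}
Let $\g$ be simple, and $\fk\neq\g$ a semisimple subalgebra with
$\g^\fk=0$. If $\kappa(\Phi)\neq0$, there is no relative twist for any
$\Psi$. Likewise, $U\fk\subset U\g$ does not deform to an embedding of
Hopf algebras $H_\fk\subset H_\g$ with $\kappa(H_\g)\neq0$.
\end{corollary}

\begin{proof}
Here $\fm=\g$, so (A) would give $\kappa\in\ext3\fk\fml$.
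\end{proof}

The corollary applies to the Drinfeld--Jimbo algebra $U_\hbar\g$ and
to all its twists. It covers $\mathfrak{so}_n\subset\mathfrak{sl}_n$
for $n\geq3$, $\mathfrak{sp}_{2n}\subset\mathfrak{sl}_{2n}$ for
$n\geq2$, the principal $\mathfrak{sl}_2$ in rank at least two, and
all proper semisimple subalgebras of maximal rank.

\subsection{}

For non-degenerate $\Phi$, no assumption on the subalgebra is needed.

\begin{theorem}\label{th:any}
Let $\g$ be simple, $\Phi$ non-degenerate, and $\fa\subseteq\g$ any
Lie subalgebra. The following are equivalent.
\begin{enumerate}
\item There is $F\in1+\hbar(U\g^{\otimes2})^\fa\fml$ with
$\Phi_F\in U\fa^{\otimes3}\fml$.
\item $\fa$ fills a Levi subalgebra $\fm$. Moreover, for each simple
ideal $\fk_a$ of $\fk=[\fa,\fa]$, the pull-back of the Killing form of
$\g$ by $p_j:\fk_a\to\fm_j$ is independent of $j\in J_a$.
\end{enumerate}
\end{theorem}

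\begin{proof}
We may assume that $\Phi=\Phi[\kappa]$. Suppose (i), and put
$\Psi=\Phi_F$. Then $\Psi_{(1)}=d_HF_{(1)}$ is an $\fa$-invariant
cocycle in $U\fa^{\otimes3}$ killed by $\Alt$. So it equals $d_H\eta$
with $\eta\in(U\fa^{\otimes2})^\fa$. Replacing $F$ by
$(1-\hbar\eta)F$, we may assume that $\Psi_{(1)}=0$. After an
$\fa$-invariant gauge transformation, $f=F_{(1)}$ lies in
$(\ext2\g)^\fa$. The terms of order two in \eqref{eq:twist} give
$$\CYB(f)=\kappa_{(2)}-\psi',\qquad
\psi'=\tfrac32\Alt\Psi_{(2)}\in\ext3\g\cap U\fa^{\otimes3}=\ext3\fa.$$
By Theorem \ref{th:classical}, $\fa$ fills a Levi subalgebra $\fm$,
and $p_j\psi'=p_j\kappa_{(2)}$ for all $j$.

For $j\in J_a$, the map $p_j:\fa\to\fm_j$ factors through $\fk_a$. So
the preimage of $p_j\kappa_{(2)}$ in $\ext3\fk_a$ is independent of
$j$. Multiplying a form by $\lambda$ multiplies its tensor $Z$ by
$\lambda^{-2}$, so the forms in (ii) agree up to sign. They are
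positive multiples of the Killing form of $\fk_a$, and are therefore
equal.

Conversely, suppose (ii). By \S\ref{ss:fill}, we may take for $\ft$
the centre of $\fm$, and then $\fk\subseteq\fa\subseteq\fl$. The
preimage $\psi_a\in\ext3\fk_a\fml$ of $p_j\kappa$ is independent of
$j\in J_a$. Conditions (A) and (B) hold for $\psi=\sum\psi_a$, and
Theorem \ref{th:exist} gives (i).
\end{proof}

\section{Classification of twists}\label{s:class}

\subsection{}

Assume (A) and (B), and keep the notation of
\S\S\ref{ss:Tw}--\ref{ss:construct}.

\begin{theorem}\label{th:class}
Every $\fl$-invariant solution of \eqref{eq:twist} can be written as
$$F=e^\nu\cdot(u\otimes u)\cdot F_\theta\cdot\Delta(u)^{-1},$$
where $\theta$ is a type, $\nu\in\hbar\ext2\ft\fml$ and
$u\in1+\hbar U\g^\fl\fml$. The type $\theta$ and the element $\nu$ are
unique, and $u$ is unique up to a factor in $\exp(\hbar\ft\fml)$.
\end{theorem}

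\begin{remark}
For $\fk=\g_D$ and $\Phi$ non-degenerate, the types are the parabolic
subalgebras with Levi factor $\fl_D$. The twists compared in
\cite[Theorem 6.1]{TL} are those belonging to the standard parabolic.
For another example, embed $\mathfrak{sl}_n$ in $\mathfrak{sl}_{mn}$
by $x\mapsto x\otimes1$, with $m,n\geq2$, and let $\kappa\neq0$. There
are $(m!)^2$ types, and the gauge classes of each type depend on
$\binom{m-1}2$ power series.
\end{remark}

\subsection{}

Suppose that $F,F'\in\Tw$ agree modulo $\hbar^n$. Then $(F'-F)_{(n)}$
is a cocycle, and we put
$$\mu_n(F,F')=\Alt(F'-F)_{(n)}\in(\ext2\g)^\fl.$$
By \S\S\ref{ss:hoch}--\ref{ss:gauge}, we may apply to $F$ a gauge
transformation equal to $1$ modulo $\hbar^n$ so as to obtain
$(F'-F)_{(n)}=\mu_n(F,F')$.

\begin{lemma}\label{le:compare}\hfill
\begin{enumerate}
\item If $\mu_n(F,F')\in\ext2\ft$, there is $\gamma\in\Gamma$, trivial
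modulo $\hbar^n$, such that $\gamma F=F'$ modulo $\hbar^{n+1}$.
\item If $F'\in\Gamma F$, then $\mu_n(F,F')\in\ext2\ft$.
\item The stabiliser of $F$ in $\Gamma$ is
$\exp(\hbar\ft\fml)\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), follow the gauge transformation above with multiplication by
$\exp(\hbar^n\mu_n(F,F'))$.

The group $\exp(\hbar\ft\fml)$ acts trivially, since $F$ is
$\ft$-invariant. Let $F'=(u,\nu)F$, with $(u,\nu)$ trivial modulo
$\hbar^m$ for some $m\leq n$. Then
$$(F'-F)_{(m)}=d_Hu_{(m)}+\nu_{(m)}.$$
If $m<n$, this vanishes, so $\nu_{(m)}=0$ and
$u_{(m)}\in\g^\fl=\ft$. Replacing $u$ by $u\exp(-\hbar^mu_{(m)})$
increases $m$. When $m=n$, we get $\mu_n(F,F')=\nu_{(n)}$, which
proves (ii). If $F'=F$, the procedure continues indefinitely and gives
(iii).
\end{proof}

\subsection{}\label{ss:type}

We now define the type of an element $F\in\Tw$. Let $\fs$ be active
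and $v_\fs=2q$. By Lemma \ref{le:normal}, the $\Gamma_\fs$-orbit of
$\pi_\fs F$ contains an element $1+\hbar^qf_\fs+\cdots$ with
$f_\fs\in\ext2\fs$. By Lemma \ref{le:compare}(ii), the class of
$f_\fs$ modulo $\ext2(\ft\cap\fs)$ depends only on the orbit
$\Gamma F$.

Let $s$ be the leading coefficient of $\sigma_i$ if $\fs=\g_i$, and of
$\tau_a$ if $\fs=\fs_a$. In the first case, give $\fs$ the form with
Casimir tensor $s\Omega_i$. Proposition \ref{pr:list}(i) then attaches
a parabolic $\fp_i$ to $f_\fs$. In the second case, use the Casimir
tensor $s\sum_{j\in J_a}p_j\Omega_a$ and take $\omega_a=s\Omega_a$.
The same proposition gives a total order on $J_a$. These data form the
\emph{type of $F$}, which is constant on $\Gamma$-orbits.

The type determines every $f_\fs$ modulo $\ext2(\ft\cap\fs)$. By
Proposition \ref{pr:list}(i), we need only check this for the
component of $f_{\g_i}$ in $\fm_j\otimes\fm_k$, where $j\neq k$ lie in
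one $J_a$ and $\fm_j,\fm_k\subset\g_i$. Here $a\in S$, and
$\pi_{\fm_j\oplus\fm_k}$ factors through both $\pi_{\g_i}$ and
$\pi_{\fs_a}$. Apply Lemma \ref{le:compare}(ii) to
$\fm_j\oplus\fm_k$, whose intersection with $\ft$ is zero. It shows
that $f_{\g_i}$ and $f_{\fs_a}$ have the same component in
$\fm_j\otimes\fm_k$. This component is therefore determined by the
order on $J_a$.

The twist $F_\theta$ has type $\theta$. Indeed, $\pi_\fs$ maps $F_i$
to $1$ if $\g_i\cap\fs=0$, and $G_a$ to $1$ if $\fs_a\cap\fs=0$. For
the other factors, $\sigma_i$ and $\tau_a$ have order $q$. So we may
take $f_\fs=\Alt(\pi_\fs F_\theta)_{(q)}$, and read it off from
\eqref{eq:Fi} and \eqref{eq:Ga}. The $F_i$ contribute only to
$\ext2\fm^\perp$, where they give the parabolics $\fp_i$. The $G_a$
contribute only to $\ext2\fm$, where they give the chosen orders.

By Lemma \ref{le:compare}(iii), it remains to show that two elements
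$F,F'\in\Tw$ of the same type lie in one $\Gamma$-orbit.

\subsection{}\label{ss:local}

We first show that $E=\pi_\fs F$ and $E'=\pi_\fs F'$ lie in one
$\Gamma_\fs$-orbit when $\fs$ is active. This is the secondary
obstruction argument of \cite{DS,TL}, carried out in order $q$ rather
than in order one.

By \S\ref{ss:type}, we may assume that $E$ and $E'$ are both equal to
$1+\hbar^qf$ modulo $\hbar^{q+1}$. Suppose that $E'=E+\hbar^n\eta$,
with $n>q$ and $\eta\in U\fs^{\otimes2}\fml$. After a gauge
transformation, $\eta_{(0)}$ is equal to $\mu=\mu_n(E,E')$. Subtract
the twist equations of $E$ and $E'$. Both associators are $1$ modulo
$\hbar^{2q}$, and $2n>n+q$, so
$$d_H\eta+\hbar^q\bigl(b(f,\mu)+b(\mu,f)\bigr)=0\mod\hbar^{q+1}.$$
Applying $\Alt$ and \eqref{eq:altb}, we find that
$\CYB(f+\varepsilon\mu)=\CYB(f)$ modulo $\varepsilon^2$. By
Proposition \ref{pr:list}(ii), $\mu\in\ext2(\ft\cap\fs)$. Lemma
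\ref{le:compare}(i) now allows us to increase $n$, and the claim
follows in the limit.

\subsection{}

Finally, suppose that $F$ and $F'$ have the same type and agree modulo
$\hbar^n$. Let $\mu=\mu_n(F,F')$. We claim that
\begin{equation}\label{eq:blocks}
p_\fs\mu\in\ext2(\ft\cap\fs)
\end{equation}
whenever $\fs$ is one of the $\g_i$ or $\fs_a$. If $p_\fs\fk=\fs$,
then $p_\fs\mu\in(\ext2\fs)^\fs=0$. Otherwise, by \S\ref{ss:active},
either $\fs$ is active or $p_\fs\kappa=p_\fs\psi=0$. Then $\pi_\fs F$
and $\pi_\fs F'$ lie in one orbit, by \S\ref{ss:local} or by Lemma
\ref{le:normal}(i) respectively. So \eqref{eq:blocks} follows from
Lemma \ref{le:compare}(ii).

By \eqref{eq:blocks}, the component of $\mu$ in $\g_i\otimes\g_i$ lies
in $\ext2\ft$. For $i\neq i'$, its component in $\g_i\otimes\g_{i'}$
is invariant under $\ft\cap\g_i$ and $\ft\cap\g_{i'}$ separately, and
so lies in $\fm\otimes\fm$. Thus $\mu\in(\ext2\fm)^\fk$.

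Since $\fm_j^\fk=0$, $\mu$ has no component in $\ft\otimes\fm_j$. For
the same reason it has none in $\fm_j\otimes\fm_k$, unless $j$ and $k$
lie in a common $J_a$. In that case the component is one of
$p_{\fs_a}\mu$, which vanishes by \eqref{eq:blocks}. Therefore
$\mu\in\ext2\ft$.

By Lemma \ref{le:compare}(i), an element of $\Gamma$ which is trivial
modulo $\hbar^n$ makes $F$ agree with $F'$ modulo $\hbar^{n+1}$. It
does not change the type of $F$, so the step can be repeated. The
product of these elements converges in $\Gamma$ and maps $F$ to $F'$.
This proves Theorem \ref{th:class}. \qed

\begin{thebibliography}{KKPS}

\bibitem[ATL1]{ATL1} A. Appel, V. Toledano Laredo, {\it A
$2$-categorical extension of Etingof--Kazhdan quantisation}, Selecta
Math. (N.S.) {\bf 24} (2018), 3529--3617.

\bibitem[ATL2]{ATL2} A. Appel, V. Toledano Laredo, {\it Uniqueness of
Coxeter structures on Kac--Moody algebras}, Adv. Math. {\bf 347}
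(2019), 1--104.

\bibitem[BD]{BD} A. A. Belavin, V. G. Drinfeld, {\it Solutions of the
classical Yang--Baxter equation for simple Lie algebras}, Funct. Anal.
Appl. {\bf 16} (1982), 159--180.

\bibitem[BP]{BP} G. Benkart, J. M. P\'erez-Izquierdo, {\it A quantum
octonion algebra}, Trans. Amer. Math. Soc. {\bf 352} (2000), 935--968.

\bibitem[BGL]{BGL} A. Berenstein, J. Greenstein, J.-R. Li, {\it
Monomial bialgebras}, {\sf arXiv:2602.02342}.

\bibitem[BM]{BM} A. Borel, G. D. Mostow, {\it On semi-simple
automorphisms of Lie algebras}, Ann. of Math. {\bf 61} (1955),
389--405.

\bibitem[BT]{BT} A. Borel, J. Tits, {\it \'El\'ements unipotents et
sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math.
{\bf 12} (1971), 95--104.

\bibitem[Bo]{Bo} N. Bourbaki, {\it Groupes et alg\`ebres de Lie,
Chapitres 7 et 8}, Hermann, 1975.

\bibitem[Br]{Br} A. Braverman, {\it On embeddings of quantum groups},
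C. R. Acad. Sci. Paris S\'er. I Math. {\bf 319} (1994), 111--115.

\bibitem[De]{De} P. Delorme, {\it Classification des triples de Manin
pour les alg\`ebres de Lie r\'eductives complexes}, J. Algebra
{\bf 246} (2001), 97--174.

\bibitem[DS]{DS} J. Donin, S. Shnider, {\it Cohomological construction
of quantized universal enveloping algebras}, Trans. Amer. Math. Soc.
{\bf 349} (1997), 1611--1632.

\bibitem[Dr1]{Dr1} V. G. Drinfeld, {\it Quasi-Hopf algebras},
Leningrad Math. J. {\bf 1} (1990), 1419--1457.

\bibitem[Dr2]{Dr2} V. G. Drinfeld, {\it On quasitriangular quasi-Hopf
algebras and on a group that is closely connected with
$\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math.
J. {\bf 2} (1991), 829--860.

\bibitem[EK1]{EK1} P. Etingof, D. Kazhdan, {\it Quantization of Lie
bialgebras. I}, Selecta Math. (N.S.) {\bf 2} (1996), 1--41.

\bibitem[EK2]{EK2} P. Etingof, D. Kazhdan, {\it Quantization of Lie
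bialgebras. II}, Selecta Math. (N.S.) {\bf 4} (1998), 213--231;
{\sf q-alg/9701038}.

\bibitem[Ha]{Ha} T. Hayashi, {\it Non-existence of homomorphisms
between quantum groups}, Tokyo J. Math. {\bf 15} (1992), 431--435.

\bibitem[JS]{JS} A. Joyal, R. Street, {\it Braided tensor categories},
Adv. Math. {\bf 102} (1993), 20--78.

\bibitem[KKPS]{KKPS} B. Kadets, E. Karolinsky, I. Pop, A. Stolin, {\it
Classification of quantum groups and Belavin--Drinfeld cohomologies},
Comm. Math. Phys. {\bf 344} (2016), 1--24.

\bibitem[Ka]{Ka} E. Karolinsky, {\it A classification of Poisson
homogeneous spaces of complex reductive Poisson--Lie groups}, Banach
Center Publ. {\bf 51} (2000), 103--108.

\bibitem[LM]{LM} J.-H. Lu, V. Mouquin, {\it Mixed product Poisson
structures associated to Poisson Lie groups and Lie bialgebras}, Int.
Math. Res. Not. (2017), 5919--5976.

\bibitem[RS]{RS} N. Reshetikhin, M. Semenov-Tian-Shansky, {\it Quantum
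$R$-matrices and factorization problems}, J. Geom. Phys. {\bf 5}
(1988), 533--550.

\bibitem[TL]{TL} V. Toledano Laredo, {\it Cohomological construction
of relative twists}, Adv. Math. {\bf 210} (2007), 375--403.

\end{thebibliography}
\end{document}
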